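# A short proof of the Jacquet–Mans–Rodolakis bound on information propagation speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacquet, Mans and Rodolakis gave an explicit upper bound on the speed of epidemic broadcast among mobile nodes in a square. We prove the same bound by induction on the number of nodes. The proof is elementary and self-contained. It gives an inequality with an explicit constant, valid in every finite network and for every position of the source.

## 1. Introduction

### The model

We use the model of [1]. Fix $v>0$ and $\tau\ge0$. A *free flight* $Y$ is a path in $\mathbb R^2$ that starts at $0$ and consists of straight legs. New legs begin at the points of a Poisson process of rate $\tau$. The legs have independent uniform directions and speed $v$.

Since [1] also reads $v$ as a maximum speed, we allow the leg speeds to be any stationary sequence in $[0,v]$, independent of the directions and the turning times. In every case $Y$ is $v$-Lipschitz, has stationary increments, and has a law invariant under rotations and reflections.

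Let $Q=[0,L]^2$. Let $f:\mathbb R^2\to Q$ be the folding map, which applies $a\mapsto\operatorname{dist}(a,2L\mathbb Z)$ to each coordinate. A node started at $x\in Q$ follows $f(x+Y(t))$, so it bounces off the walls like a billiard ball.

The network consists of independent nodes $X_0,\dots,X_n$, where $n\le\nu L^2$. The source $X_0$ starts at $z_0\in Q$, and the other nodes start at uniform points of $Q$. The source is *informed* at time $0$. Informed nodes stay informed, and they instantly inform every node within distance $1$. (Requiring distance strictly less than $1$ only slows the broadcast.)

Let $q(z_0,z_1,t)$ be the probability that a destination standing at $z_1$ is informed by time $t$. As in [1], a number $c$ is an *upper bound on the propagation speed* if, for every $\sigma>c$,
$$q\big(z_0,z_1,|z_1-z_0|/\sigma\big)\to0\qquad\text{as }|z_1-z_0|\to\infty .$$

### The known result

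For $\rho>0$ put
$$\Psi=\frac{2\pi I_1(\rho)}{\rho},\qquad \Xi=2\pi I_0(\rho),$$
where $I_0,I_1$ are the modified Bessel functions. Call $\rho$ *admissible* if $\nu\Psi<1$, and in that case put
$$\theta_*(\rho)=\sqrt{\rho^2v^2+\Big(\tau+\frac{2v\nu\,\Xi}{1-\nu\Psi}\Big)^2}-\tau .$$

**Theorem 1** (Jacquet, Mans and Rodolakis [1, Theorem 1]). *The number*
$$c=\inf\{\theta_*(\rho)/\rho:\ \rho\text{ admissible}\}$$
*is an upper bound on the propagation speed.*

Positivity of the denominator $1-\nu\Psi$ is understood in [1]; see the remark after the theorem there. Admissible values of $\rho$ exist exactly when $\nu<1/\pi$. Otherwise $c=\infty$.

The proof in [1] uses nine lemmas and five appendices. It bounds the density of all relay journeys by a product over independent segments and takes a space-time Laplace transform. It then Poissonizes the number of nodes, depoissonizes by a Cauchy integral, and inverts the three-variable transform along a deformed complex surface. Finally, it sums over mirror images to account for the walls. The sequel [2] uses the same method, and I know of no other proof of this bound. Finite speed of spread, without this explicit constant, is known in related models through work of Kesten and Sidoravicius [3] and of Kong and Yeh [4].

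### What is new

The main contribution is a short proof of Theorem 1. It gives the following stronger statement. Let $R(t)$ be the largest distance from $z_0$ reached during $[0,t]$ by a node while informed.

**Theorem 2.** *Let $\rho$ be admissible and let $\theta>\theta_*(\rho)$. Put*
$$M=\frac1{\sqrt{(\theta+\tau)^2-\rho^2v^2}-\tau},\qquad \kappa=\nu\Psi+2v\nu\,\Xi M .$$
*Then $M>0$ and $\kappa<1$. For every $L$, every $n\le\nu L^2$ and every $z_0\in Q$,*
$$\mathbb E\Big[\sup_{t\ge0}\,e^{-\theta t}I_0\big(\rho R(t)\big)\Big]\le C:=\frac{(\theta+\rho v)M}{1-\kappa}.$$

**Theorem 2 implies Theorem 1.** Given $\sigma>c$, choose an admissible $\rho$ and a $\theta$ with $\theta_*(\rho)<\theta<\rho\sigma$. Let $r=|z_1-z_0|\ge1$. If the destination is informed by time $t$, then $R(t)\ge r-1$. Markov's inequality gives
$$q(z_0,z_1,t)\le \frac{Ce^{\theta t}}{I_0(\rho(r-1))}.$$
Since $\log I_0(a)\sim a$ as $a\to\infty$, the right side at $t=r/\sigma$ tends to $0$ exponentially fast, uniformly in $L$, $n$ and the two positions. ∎

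Three devices replace the machinery of [1].

* **Deleting the source** leaves a network of the same kind with one node fewer. Induction therefore replaces journey densities, generating functions and depoissonization.
* **A radial weight** can only decrease under folding. This deals with the walls in one line, and Markov's inequality replaces Laplace inversion.
* **A pathwise inequality**, (6) below, replaces the random meeting time by an integral over deterministic times. We never need a meeting rate or the biased law of the velocities at a meeting.

From [1] I keep the distinction between immediate and later transmissions, the bound $2v$ on relative speed, and the geometric series for $M$. First-moment bounds over chains of infection also appear in [3]. Summing exponential weights over particles is classical for branching random walks [5], and is used for broadcasting in [6, Lemma 6.5]. No result of these papers is assumed below.

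## 2. Proof of Theorem 2

The hypothesis $\theta>\theta_*(\rho)$ rearranges to
$$\sqrt{(\theta+\tau)^2-\rho^2v^2}-\tau>\frac{2v\nu\,\Xi}{1-\nu\Psi}.$$
This says that $M>0$ and $\kappa<1$. Put $K=M/(1-\kappa)$, so that $M+\kappa K=K$.

### 2.1 Three elementary facts

**The weight.** Define on $\mathbb R^2$
$$g(x)=I_0(\rho|x-z_0|)=\int e^{\rho\,\omega\cdot(x-z_0)}\,d\omega ,$$
where $d\omega$ is the uniform probability measure on the unit circle. The integral formula shows that, for every rotation-invariant measure $\mu$,
$$\int g(x+u)\,\mu(du)=g(x)\int e^{\rho u_1}\,\mu(du).\tag{1}$$
We also have
$$g(x+u)\ge e^{-\rho|u|}g(x),\qquad g(f(x))\le g(x).\tag{2}$$
The first inequality follows from the integral formula. The second holds because $I_0$ is increasing and $f$ is a 1-Lipschitz map fixing $z_0$.

Put
$$b(r)=\int_{|u|\le r}e^{\rho u_1}du=2\pi\int_0^r aI_0(\rho a)\,da.$$
Then $b'(1)=\Xi$, and $b(1)=\Psi$ because $(aI_1(a))'=aI_0(a)$.

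**One node.** A node $X$ started at any $x\in Q$ satisfies
$$\int_0^\infty e^{-\theta t}\,\mathbb E\,g(X(t))\,dt\le M g(x).\tag{3}$$
Indeed, (2) and (1) give $\mathbb E g(X(t))\le \mathbb E g(x+Y(t))=g(x)\,\mathbb E e^{\rho Y_1(t)}$.

Condition on the leg speeds $v_0,v_1,\dots$. On the event of exactly $k$ turns before time $t$, the turning times have density $\tau^ke^{-\tau t}$. Changing variables to the $k+1$ leg durations, we see that this event contributes $\tau^ka_0\cdots a_k$ to $\int_0^\infty e^{-\theta t}\mathbb E e^{\rho Y_1(t)}dt$, where
$$a_i=\int\!\!\int_0^\infty e^{-(\theta+\tau-\rho v_i\omega_1)s}\,ds\,d\omega=\frac1{\sqrt{(\theta+\tau)^2-\rho^2v_i^2}}\le\frac1{\tau+1/M}.$$
Since $\sum_{k\ge0}\tau^k(\tau+1/M)^{-k-1}=M$, (3) follows.

**Stationarity.** If $X$ starts at a uniform point, then $X(s+\cdot)$ has the same law as $X$ for every fixed $s$.

To see this, take $U$ uniform on the torus $(\mathbb R/2L\mathbb Z)^2$ and independent of $Y$. Then $f(U)$ is uniform on $Q$, and $f(U+Y)=f(f(U)+SY)$, where $S=S(U)$ changes the signs of some coordinates. So $f(U+Y)$ has the law of $X$. Now $U+Y(s)$ is again uniform on the torus and independent of $Y$, and $Y(s+\cdot)-Y(s)$ has the law of $Y$.

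### 2.2 The induction

Keep $g$ fixed, but let the source start at an arbitrary $x\in Q$. Define
$$Z=\int_0^\infty e^{-\theta t}\sum_{i\text{ informed at time }t}g(X_i(t))\,dt,\qquad V_n(x)=\mathbb E Z .$$

**Claim.** *$V_n(x)\le Kg(x)$ for all $x\in Q$ and all $0\le n\le\nu L^2$.*

For $n=0$ this follows from (3). Let $n\ge1$, and assume the claim for $n-1$.

**Step 1: delete the source.** For $j\ge1$, let $Z_j(s)$ be the value of $Z$ when the source is deleted and the broadcast is instead started by node $j$ at time $s$. The trajectories are unchanged, and nobody is informed before time $s$. Starting earlier can only help, so $Z_j(s)$ is nonincreasing in $s$. Set $Z_j(\infty)=0$.

Let $d_j(s)=|X_j(s)-X_0(s)|$, and let $T_j\in[0,\infty]$ be the first time at which $d_j\le1$. Every informed node other than the source is reached through a chain of distinct nodes $0,j,\dots$. The first transmission of this chain happens no earlier than $T_j$, and the rest of the chain avoids the source. Hence
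$$Z\le\int_0^\infty e^{-\theta t}g(X_0(t))\,dt+\sum_{j=1}^n Z_j(T_j).\tag{4}$$

**Step 2: apply the hypothesis at a fixed time.** Fix $s\ge0$. By stationarity, the paths $X_1(s+\cdot),\dots,X_n(s+\cdot)$ are independent, uniformly started nodes. They are also independent of $X_0$. Therefore
$$\mathbb E\big[Z_j(s)\mid X_0,\,X_j(s)\big]=e^{-\theta s}V_{n-1}(X_j(s))\le Ke^{-\theta s}g(X_j(s)).$$
Given $X_0$, the point $X_j(s)$ has density at most $L^{-2}$ on $\mathbb R^2$. Let $A$ be a disc or an annulus centred at $0$. Using $n/L^2\le\nu$ and then (1), we get
$$
\begin{aligned}
\sum_{j=1}^n\mathbb E\big[\mathbf 1\{X_j(s)-X_0(s)\in A\}\,Z_j(s)\big]
&\le\nu Ke^{-\theta s}\,\mathbb E\int_A g(X_0(s)+u)\,du\\
&=\nu K\Big(\int_Ae^{\rho u_1}du\Big)\,e^{-\theta s}\,\mathbb E g(X_0(s)).
\end{aligned}\tag{5}
$$

**Step 3: pass to the meeting time.** For every $\varepsilon>0$ and all trajectories,
$$Z_j(T_j)\le \mathbf 1\{d_j(0)\le1+\varepsilon\}\,Z_j(0)+\frac{2v}{\varepsilon}\int_0^\infty\mathbf 1\{1<d_j(s)\le1+\varepsilon\}\,Z_j(s)\,ds.\tag{6}$$
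This is clear if $T_j=\infty$ or $d_j(0)\le1+\varepsilon$. Otherwise, since $d_j$ is $2v$-Lipschitz, we have $T_j>\varepsilon/(2v)$ and $1<d_j(s)\le1+\varepsilon$ throughout $[T_j-\varepsilon/(2v),T_j)$. On that interval $Z_j(s)\ge Z_j(T_j)$, which proves (6).

Insert (6) into (4) and take expectations. Apply (5) to the disc $|u|\le1+\varepsilon$ at time $0$, and to the annulus $1<|u|\le1+\varepsilon$ at each time $s$. Together with (3), this gives
$$V_n(x)\le\Big[M+\nu K\,b(1+\varepsilon)+2v\nu KM\,\frac{b(1+\varepsilon)-b(1)}{\varepsilon}\Big]g(x).$$
As $\varepsilon\to0$, the bracket tends to $M+\kappa K=K$. This proves the claim.

### 2.3 Conclusion

Start the source at $z_0$. Since $g(z_0)=1$, the claim gives $\mathbb EZ\le K$.

For any $t$, some informed node is at distance $R(t)$ from $z_0$ at some time $s\le t$. It stays informed and moves at speed at most $v$. By (2), its contribution alone gives
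$$Z\ge\int_s^\infty e^{-\theta t'}e^{-\rho v(t'-s)}I_0(\rho R(t))\,dt'\ge\frac{e^{-\theta t}I_0(\rho R(t))}{\theta+\rho v}.$$
Take the supremum over $t$ and then the expectation. This proves Theorem 2, and hence Theorem 1. ∎

## 3. Complements

This section treats two extensions discussed in [1]. It is not needed for Theorems 1 and 2.

### 3.1 Other dimensions

The same proof works in $[0,L]^D$ with $n\le\nu L^D$, for every $D\ge1$. Let $d\omega$ be uniform on the unit sphere of $\mathbb R^D$. Replace $I_0(a)$ by $\int\cosh(a\omega_1)\,d\omega$, which is increasing and has logarithm asymptotic to $a$. Define $b(r)$ by the same integral over the $D$-dimensional ball. For $\theta+\tau>\rho v$, put
$$\Psi_D=b(1),\qquad \Xi_D=b'(1),\qquad y_D=\int\frac{d\omega}{\theta+\tau-\rho v\omega_1}.$$
Pairing $\omega$ with $-\omega$ shows that $y_D$ increases with $v$. So $a_i\le y_D$, and (3) holds with $1/M=1/y_D-\tau$ whenever this is positive. Thus $\theta/\rho$ bounds the propagation speed whenever
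$$\nu\Psi_D<1\qquad\text{and}\qquad\frac1{y_D}-\tau>\frac{2v\nu\,\Xi_D}{1-\nu\Psi_D}.$$
Since $y_D$ is strictly decreasing in $\theta$, we may let $\theta$ decrease to the value giving equality. For $D=1,2,3$, the quantities $y_D,\Xi_D,\Psi_D$ are those tabulated in [1], and we recover [1, Theorem 2].

### 3.2 Moving destinations

The propagation speed in [1] is defined for a standing destination. Suppose instead that the destination moves like the other nodes, independently of them. Its distance $r$ from $z_0$ can be prescribed at time $0$, as in [1, Appendix F], or at the deadline $t=r/\sigma$, as in [2]. Below, $R$ refers to the network without the destination.

**If $\tau>0$, the bound $c$ holds under both conventions.** The velocities of $Y$ at times $s$ and $s'$ have expected inner product at most $v^2e^{-\tau|s-s'|}$. Hence $\mathbb E|Y(t)|^2\le2v^2t/\tau$. Since $Y$ is Lipschitz, its diameter on $[0,t]$ is $o(t)$ in probability.

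The same then holds for the destination's path. Prescribing its position at time $t$ does not affect this, because $U+Y(t)$ is independent of $Y$ in the torus construction. Delivery by time $t$ therefore requires $R(t)\ge\sigma t-o(t)$. For $\sigma>c$, the probability of this tends to $0$ by Theorem 2.

**If $\tau=0$, the bound holds when $r$ is measured at the deadline.** Here $\theta>\theta_*(\rho)\ge\rho v$. Delivery at a time $s\le t$ implies $r\le R(s)+1+v(t-s)$, and so
$$I_0(\rho r)\le e^{\rho+\theta t}\,e^{-\theta s}I_0(\rho R(s)).$$
By Theorem 2, delivery by time $t$ has probability at most $Ce^{\rho+\theta t}/I_0(\rho r)$.

**If $\tau=0$ and $r$ is measured at time $0$, the bound can fail.** The assertion of [1, Appendix F], that the destination's motion does not affect the bound, must therefore exclude this case.

Let all speeds equal $1$. Since $\theta_*(1)\to1$ as $\nu\to0$, we can fix $\nu>0$ with $c<3/2$. Take $r\ge3$, $L\ge10r$ and $n=\lfloor\nu L^2\rfloor$. Move the origin to the centre of $Q$. Start the source at $0$ and the destination at $re$, where $e=(1,0)$. None of the paths used below meets a wall before time $r$.

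With a probability $p>0$ independent of $r$, the velocities $\alpha$ of the source and $\beta$ of the destination are both within $1/10$ of $-e$. Condition on such $\alpha,\beta$. For each integer $k\in[0,r/10]$, the function
$$t\mapsto|re+t\beta-k\alpha|-(t-k)$$
is positive at $t=k$ and negative at $t=2r/3$. So there are a time $t_k\in(k,2r/3)$ and a unit vector $w_k$ with
$$k\alpha+(t_k-k)w_k=re+t_k\beta .$$
The first coordinate of $w_k$ is positive.

For a given node $j\ge1$, let $A_k$ be the event that, at time $k$, it is within $1/4$ of the source and heading within angle $1/r$ of $w_k$. By stationarity, $\mathbb P(A_k)=1/(16rL^2)$. On $A_k$ the node is informed by time $k$, and at time $t_k$ it is within $1/4+2/3<1$ of the destination.

On $A_k$ the node's constant velocity relative to the source has length at least $9/10-1/r>1/2$. The events $A_k$ are therefore disjoint, and their union has probability at least $1/(160L^2)$. By independence of the nodes, the destination is informed by time $2r/3$ with probability at least
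$$p\Big[1-\Big(1-\frac1{160L^2}\Big)^n\Big]\longrightarrow p\,(1-e^{-\nu/160})>0\qquad(r\to\infty).$$
So the delivery probability does not tend to $0$ for $\sigma=3/2>c$.

## References

1. P. Jacquet, B. Mans and G. Rodolakis, *Information propagation speed in mobile and delay tolerant networks*, arXiv:0903.1157 (2009); IEEE Trans. Inform. Theory 56 (2010), 5001–5015. Descriptions and numbering refer to the arXiv version.
2. P. Jacquet, B. Mans and G. Rodolakis, *On space-time capacity limits in mobile and delay tolerant networks*, arXiv:0912.3441; Proc. IEEE INFOCOM 2010.
3. H. Kesten and V. Sidoravicius, *The spread of a rumor or infection in a moving population*, Ann. Probab. 33 (2005), 2402–2462; arXiv:math/0312496.
4. Z. Kong and E. M. Yeh, *On the latency for information dissemination in mobile wireless networks*, Proc. ACM MobiHoc 2008.
5. J. D. Biggins, *Martingale convergence in the branching random walk*, J. Appl. Probab. 14 (1977), 25–37.
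6. *Giants in motion: dynamic percolation and broadcasting in interacting mobile geometric graphs*, arXiv:2612.13635 (2026).
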